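\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\D}{\mathscr D^{\text{ch}}}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O(\mathbb H)}

\begin{document}

\title{Chiral differential operators on the upper half plane and the eta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $\OO$ be the ring of holomorphic functions of $\tau$ on the upper half plane $\HH$, and put
\[
P=\mathbb C[a_{-n},b_{-n}\mid n\geq 1],\qquad \D(\HH)=P\otimes_{\mathbb C}\OO .
\]
The Heisenberg relations $[a_m,b_n]=\delta_{m,-n}$ hold on this space when we set
\begin{equation}\label{heis}
a_0=\frac{d}{d\tau},\qquad b_0=\tau,\qquad
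a_n=\frac{\partial}{\partial b_{-n}},\qquad b_n=-\frac{\partial}{\partial a_{-n}}\qquad (n\geq 1).
\end{equation}
It is the vertex algebra of chiral differential operators on $\HH$, as constructed by Malikov, Schechtman and Vaintrob \cite{MSV}, and $SL(2,\mathbb R)$ acts on it by automorphisms. For a congruence subgroup $\Gamma$ of $\Gamma(1)=SL(2,\mathbb Z)$, Dai \cite{D1} introduced the subalgebra $\D(\HH,\Gamma)$ of $\Gamma$-invariant vectors holomorphic at the cusps (see Section 2). He expressed its character through the spaces $M_k(\Gamma)$ of modular forms of weight $k$.

\begin{theorem}[{\cite[Theorem 1.1]{D1}}]\label{character}
For every congruence subgroup $\Gamma$,
\[
\sum_{N=0}^\infty \dim \D(\HH,\Gamma)_N\, q^N=
\sum_{m=0}^\infty\sum_{n=0}^\infty \dim M_{2m}(\Gamma)\,q^{2n+m}
\prod_{i=1}^n\frac1{1-q^i}\prod_{i=1}^{m+n}\frac1{1-q^i},
\]
where the subscript $N$ denotes the subspace of conformal weight $N$.
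\end{theorem}

Behind this formula is a lifting theorem \cite[Theorem 2.5]{D1}, restated below as Theorem \ref{lifting}: every modular form of the appropriate weight is the leading coefficient of a vector in $\D(\HH,\Gamma)$. The purpose of this note is to give a short proof of both theorems.

In \cite{D1}, forms of positive weight are lifted by solving a triangular linear system in a quotient of a completed enveloping algebra, and the constants need a separate argument with the Eisenstein series $E_2$. For the chiral de Rham complex, closed formulas in these two cases were found in \cite{D2}, in terms of a locally nilpotent operator $D$ built from the $\mathfrak{sl}_2$-action. The simplest earlier argument we know is that of Dai and Song \cite[Section 3]{DS}, also written for the chiral de Rham complex, which treats all weights by one formula in $D$ and $E_2$. It needs the transformation law of every iterate $D^k(w)$ of every monomial $w$. That law is obtained by integrating the $\mathfrak{sl}_2$-action on the completed algebra and then verifying the group law.

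In the proof below, the group action is computed only in conformal weights $0$ and $1$. With $\eta$ the Dedekind eta function, completing a square shows that $\Gamma(1)$ acts by scalars on the two vectors
\begin{equation}\label{AB}
A=a_{-1}\eta^{-4}+2b_{-1}\big((\eta^{-2})'\big)^2,\qquad B=b_{-1}\eta^4 .
\end{equation}
Replacing $a_{-n},b_{-n}$ by modes of $A,B$ then gives a unipotent linear map which turns the action of $\Gamma(1)$ into a direct sum of ordinary slash actions. This yields an explicit isomorphism (Theorem \ref{iso})
\[
\D(\HH,\Gamma)\cong\bigoplus_{\lambda,\mu}M_{2(p(\mu)-p(\lambda))}(\Gamma),
\]
where $\lambda,\mu$ run over partitions and $p$ is the number of parts. No enveloping algebra, Lie algebra action or case distinction on the weight is involved. From \cite{MSV,D1} we take only the construction of the vertex algebra with its group action, which is needed to state the theorems.

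Both ingredients have precedents. Passing to new generators whose monomials transform simply is the method of Song \cite{S} for the chiral de Rham complex of a K\"ahler manifold (see also \cite[Section 3]{SX}). There the generators are smooth and are built from the metric. Conjugation by a power of $\eta$ is the classical way to obtain the Serre derivative, and the form $\eta^4d\tau$ is used systematically by Connes and Moscovici \cite{CM}. An isomorphism of a similar shape, for the different problem of modular forms with values in a vertex operator algebra, appears in \cite[Theorem 1.2]{BCFMN}.

Section 2 fixes the definitions and states the lifting theorem. Section 3 constructs the unipotent map. In Section 4 we read off the lifting theorem and the character formula.

\section{Chiral differential operators and the group action}

In this section we describe the fields, the group action and the condition at the cusps, and we compute the action in conformal weight $1$.

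For a partition $\lambda=(\lambda_1\geq\cdots\geq\lambda_d\geq1)$, possibly empty, write $p(\lambda)=d$, $|\lambda|=\sum\lambda_i$, and $X_{-\lambda}=X_{-\lambda_1}\cdots X_{-\lambda_d}$ for any symbol $X$. A vector of $\D(\HH)$ is uniquely a finite sum
\[
v=\sum_{\lambda,\mu}a_{-\lambda}b_{-\mu}\,c_{\lambda,\mu}(v),\qquad c_{\lambda,\mu}(v)\in\OO,
\]
and we call the functions $c_{\lambda,\mu}(v)$ its coefficients. The monomial $a_{-\lambda}b_{-\mu}f$ has conformal weight $|\lambda|+|\mu|$. We define its \emph{degree} to be
\[
k(\lambda,\mu)=p(\mu)-p(\lambda).
\]
By (\ref{heis}), for every $n\neq0$ the operator $a_n$ has degree $-1$ and $b_n$ has degree $1$. The operator $a_0$ and multiplication by a function have degree $0$.

Write $Y(v,z)=\sum_n v_{(n)}z^{-n-1}$ for the field of $v$. For $f\in\OO$ we have \cite{MSV}
\begin{align}
\label{Yf} Y(f,z)&=\sum_{i\geq0}\frac{f^{(i)}}{i!}\Big(\sum_{n\neq0}b_nz^{-n}\Big)^i,\\
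\label{Ya} Y(a_{-1}f,z)&=\Big(\sum_{n<0}a_nz^{-n-1}\Big)Y(f,z)+Y(f,z)\Big(\sum_{n\geq0}a_nz^{-n-1}\Big),\\
\label{Yb} Y(b_{-1}f,z)&=\Big(\sum_{n\neq0}-n\,b_nz^{-n-1}\Big)Y(f,z).
\end{align}
The last two are the usual normally ordered products. When a mode of one of these fields is applied to a vector, only finitely many terms contribute. For $h\in\OO$, formula (\ref{Yf}) gives $Y(f,z)h=fh+z\,b_{-1}f'h+O(z^2)$, and therefore
\begin{equation}\label{products}
f_{(-2)}h=b_{-1}f'h,\qquad (a_{-1}f)_{(-1)}h=a_{-1}fh+b_{-1}f'h',\qquad (b_{-1}f)_{(-1)}h=b_{-1}fh.
\end{equation}

For $g=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)\in SL(2,\mathbb R)$, put
\[
j=\gamma\tau+\delta,\qquad g\tau=(\alpha\tau+\beta)/j,\qquad f|_kg=j^{-k}(f\circ g).
\]
The right action $\pi$ of $SL(2,\mathbb R)$ on $\D(\HH)$ is the action by vertex algebra automorphisms given on the generators by (\cite{MSV}, \cite[(2.4)]{D1})
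\begin{equation}\label{action}
\pi(g)(a_{-1}1)=a_{-1}j^2+2\gamma^2b_{-1}1,\qquad \pi(g)f=f\circ g .
\end{equation}

\begin{lemma}\label{square}
For $s\in\OO$ let $Q(s)=a_{-1}s^2+2b_{-1}(s')^2$. Then for all $f,s\in\OO$ and $g\in SL(2,\mathbb R)$,
\[
\pi(g)(b_{-1}f)=b_{-1}(f|_2g),\qquad \pi(g)Q(s)=Q(s|_{-1}g).
\]
\end{lemma}

\noindent{\it Proof:}
By (\ref{products}), $b_{-1}f=\tau_{(-2)}f$ is sent to $(g\tau)_{(-2)}(f\circ g)=b_{-1}j^{-2}(f\circ g)$. This is the first formula. Now put $t=s\circ g$, so that $s'\circ g=j^2t'$ and $s|_{-1}g=jt$. Since $a_{-1}s^2=(a_{-1}1)_{(-1)}s^2$, the first formula together with (\ref{products}) and (\ref{action}) gives
\begin{align*}
\pi(g)Q(s)&=(a_{-1}j^2+2\gamma^2b_{-1}1)_{(-1)}t^2+2b_{-1}j^2(t')^2\\
&=a_{-1}j^2t^2+b_{-1}\big(4\gamma jtt'+2\gamma^2t^2+2j^2(t')^2\big)\\
&=a_{-1}(jt)^2+2b_{-1}(\gamma t+jt')^2,
\end{align*}
which is $Q(jt)$.\qed

\medskip

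Let $R\subset\OO$ be the ring of functions having an expansion $\sum_{m\geq0}u_me^{2\pi im\tau/M}$ for some integer $M\geq1$. It is closed under differentiation. Every cusp is $\rho\infty$ for some $\rho\in\Gamma(1)$, so the definition of a modular form and that of $\D(\HH,\Gamma)$ read
\begin{align}
\label{defM} M_k(\Gamma)&=\{f\in\OO \;:\; f|_kg=f \text{ for } g\in\Gamma,\ \ f|_k\rho\in R\text{ for }\rho\in\Gamma(1)\},\\
\label{defD} \D(\HH,\Gamma)&=\{v \;:\; \pi(g)v=v\text{ for } g\in\Gamma,\ \ \pi(\rho)v\in P\otimes R\text{ for }\rho\in\Gamma(1)\}.
\end{align}
(For a $\Gamma$-invariant $v$, the coefficients of $\pi(\rho)v$ are automatically periodic. The second condition in (\ref{defD}) says that their Fourier expansions have no terms of negative index.)

Finally, fix any total order on pairs of partitions with the property
\begin{equation}\label{order}
k(\lambda',\mu')>k(\lambda,\mu)\ \Longrightarrow\ (\lambda',\mu')<(\lambda,\mu).
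\end{equation}
The order of \cite{D1} is of this kind, and its rule for breaking ties will not matter. Let $V_{\lambda,\mu}$ be the span of the monomials $a_{-\lambda'}b_{-\mu'}f$ of conformal weight $|\lambda|+|\mu|$ with $(\lambda',\mu')\leq(\lambda,\mu)$. Define $V^{<}_{\lambda,\mu}$ in the same way with strict inequality. It is the preceding term of the filtration, or $0$ if there is none. For a subspace $W\subset\D(\HH)$ write $W^\Gamma_0=W\cap\D(\HH,\Gamma)$.

\begin{theorem}[{\cite[Theorem 2.5]{D1}}]\label{lifting}
For every congruence subgroup $\Gamma$ and every pair of partitions $(\lambda,\mu)$, there is an exact sequence
\[
0\longrightarrow (V^{<}_{\lambda,\mu})^\Gamma_0\longrightarrow (V_{\lambda,\mu})^\Gamma_0
\xrightarrow{\ c_{\lambda,\mu}\ } M_{2k(\lambda,\mu)}(\Gamma)\longrightarrow0 .
\]
\end{theorem}

We prove it in Section 4.

\section{Lifting of modular forms by the eta function}

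In this section we conjugate the action of $\Gamma(1)$ to the slash action.

We use the following classical facts about $\eta=e^{\pi i\tau/12}\prod_{n\geq1}(1-e^{2\pi in\tau})$ (see \cite[Chapter 3]{A}). By the product formula, $\eta$ has no zeros on $\HH$ and $\eta'/\eta=\frac{\pi i}{12}E_2$ lies in $R$. Moreover $\eta(\tau+1)^2=e^{\pi i/6}\eta(\tau)^2$ and $\eta(-1/\tau)^2=-i\tau\,\eta(\tau)^2$. Hence for each $g\in\Gamma(1)$ there is a constant $\epsilon(g)\neq0$ with
\begin{equation}\label{eta}
\eta^2|_1g=\epsilon(g)\eta^2 .
\end{equation}
Put $\chi=\epsilon^2$. The vectors (\ref{AB}) are $A=Q(\eta^{-2})$ and $B=b_{-1}\eta^4$. Since $Q(cs)=c^2Q(s)$ for a constant $c$, Lemma \ref{square} gives
\begin{equation}\label{eigen}
\pi(g)A=\chi(g)^{-1}A,\qquad \pi(g)B=\chi(g)B\qquad (g\in\Gamma(1)).
\end{equation}

For $n\geq1$ set $A_{-n}=A_{(-n)}$ and $B_{-n}=\frac1nB_{(-n)}$. Both operators raise the conformal weight by $n$. Define linear maps $\Phi$ and $\sigma(g)$ of $\D(\HH)$ to itself by
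\begin{align*}
\Phi(a_{-\lambda}b_{-\mu}f)&=A_{-\lambda}B_{-\mu}(\eta^{-4k}f),\\
\sigma(g)(a_{-\lambda}b_{-\mu}f)&=a_{-\lambda}b_{-\mu}(f|_{2k}g),
\end{align*}
where $k=k(\lambda,\mu)$. They preserve the conformal weight.

\begin{lemma}\label{intertwine}
For every $g\in\Gamma(1)$ we have $\pi(g)\Phi=\Phi\,\sigma(g)$.
\end{lemma}

\noindent{\it Proof:}
Since $\pi(g)$ is an automorphism, (\ref{eigen}) gives
\[
\pi(g)A_{-\lambda}B_{-\mu}=\chi(g)^{k}A_{-\lambda}B_{-\mu}\,\pi(g).
\]
By (\ref{eta}), $\pi(g)(\eta^{-4k}f)=\chi(g)^{-k}\eta^{-4k}(f|_{2k}g)$. The two powers of $\chi(g)$ cancel.\qed

\begin{lemma}\label{unipotent}
\begin{enumerate}
\item The map $\Phi-1$ sends a monomial of degree $k$ to a sum of monomials of degree greater than $k$.
\item The map $\Phi$ is bijective, and $\Phi^{-1}=\sum_{i=0}^{2N}(1-\Phi)^i$ in conformal weight $N$.
\item We have $\Phi(P\otimes R)=P\otimes R$.
\end{enumerate}
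\end{lemma}

\noindent{\it Proof:}
(1) The $i$-th term of (\ref{Yf}) has degree $i$, and the term $i=0$ is multiplication by $f$. So (\ref{Ya}) and (\ref{Yb}) give, for $n\geq1$,
\[
A_{-n}=\eta^{-4}a_{-n}+(\text{terms of degree}\geq0),\qquad
B_{-n}=\eta^{4}b_{-n}+(\text{terms of degree}\geq2).
\]
In $A_{-\lambda}B_{-\mu}(\eta^{-4k}f)$, taking the first term of every factor yields $a_{-\lambda}b_{-\mu}f$, because the powers of $\eta$ cancel. Every other choice yields degree greater than $k$.

(2) In conformal weight $N$ all degrees lie between $-N$ and $N$. Hence $(1-\Phi)^{2N+1}=0$ there, by (1).

(3) For $r\in\mathbb Z$ let $R_r=\eta^{4r}R$. Then $R_rR_{r'}\subset R_{r+r'}$, and each $R_r$ is closed under differentiation because $\eta'/\eta\in R$. The coefficients $\eta^{-4}$ and $8(\eta'/\eta)^2\eta^{-4}$ of $A$ lie in $R_{-1}$, and the coefficient of $B$ lies in $R_1$. By (\ref{Yf})--(\ref{Yb}), each term of $A_{-n}$ or $B_{-n}$ is, up to a constant, a product in which exactly one factor is a derivative (of order $\geq0$) of such a coefficient. The remaining factors are among the operators $a_m$ $(m\in\mathbb Z)$ and $b_m$ $(m\neq0)$, and these preserve every $P\otimes R_r$. Thus
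\[
A_{-n}(P\otimes R_r)\subset P\otimes R_{r-1},\qquad B_{-n}(P\otimes R_r)\subset P\otimes R_{r+1}.
\]
If $f\in R$, then $\eta^{-4k}f\in R_{-k}$, and so $A_{-\lambda}B_{-\mu}(\eta^{-4k}f)\in P\otimes R_0$. Therefore $\Phi$ preserves $P\otimes R$. By (2), so does $\Phi^{-1}$.\qed

\begin{theorem}\label{iso}
For every congruence subgroup $\Gamma$, the map $\Phi$ restricts to a linear isomorphism
\[
\bigoplus_{\lambda,\mu}a_{-\lambda}b_{-\mu}\,M_{2k(\lambda,\mu)}(\Gamma)\ \xrightarrow{\ \sim\ }\ \D(\HH,\Gamma)
\]
preserving the conformal weight.
\end{theorem}

\noindent{\it Proof:}
Every vector of $\D(\HH)$ is $\Phi(w)$ for a unique $w$. By Lemmas \ref{intertwine} and \ref{unipotent}, the vector $\Phi(w)$ satisfies the conditions (\ref{defD}) if and only if
\[
\sigma(g)w=w\ \text{ for } g\in\Gamma,\qquad \sigma(\rho)w\in P\otimes R\ \text{ for }\rho\in\Gamma(1).
\]
As $\sigma$ acts on each coefficient separately, (\ref{defM}) shows that this holds exactly when $c_{\lambda,\mu}(w)\in M_{2k(\lambda,\mu)}(\Gamma)$ for all $\lambda,\mu$.\qed

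\medskip

We give two examples, which are not needed later. For $\lambda=\mu=(1)$, the lifting of the constant $1$ is
\[
\Phi(a_{-1}b_{-1}1)=A_{(-1)}B=a_{-1}b_{-1}1-\frac{\pi i}{3}b_{-2}E_2-\frac{\pi i}{6}b_{-1}^2E_2',
\]
the Virasoro element found in \cite[Section 4]{D1}. For $f\in M_2(\Gamma)$ we get $\Phi(b_{-2}f)=b_{-2}f+\frac{\pi i}{6}b_{-1}^2E_2f$, whereas the lifting in \cite[Section 6]{D1} is $b_{-2}f+\frac12b_{-1}^2f'$. So the two constructions need not give the same lifting. Here they differ by $b_{-1}^2$ times a multiple of the Serre derivative of $f$.

\section{The filtration and the character of $\D(\HH,\Gamma)$}

In this section we deduce the two theorems from Theorem \ref{iso}.

\medskip
\noindent{\it Proof of Theorem \ref{lifting}:}
Let $k=k(\lambda,\mu)$. By (\ref{order}), all monomials in $V_{\lambda,\mu}$ have degree at least $k$, and all monomials of the same conformal weight and of degree greater than $k$ lie in $V^{<}_{\lambda,\mu}$. So Lemma \ref{unipotent}(1) gives $(\Phi-1)V_{\lambda,\mu}\subset V^{<}_{\lambda,\mu}$. Together with Lemma \ref{unipotent}(2), this shows that $\Phi$ and $\Phi^{-1}$ preserve $V_{\lambda,\mu}$ and leave the coefficient $c_{\lambda,\mu}$ of its elements unchanged.

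If $v\in(V_{\lambda,\mu})^\Gamma_0$, then $c_{\lambda,\mu}(v)=c_{\lambda,\mu}(\Phi^{-1}v)$ lies in $M_{2k}(\Gamma)$ by Theorem \ref{iso}. Conversely, for $f\in M_{2k}(\Gamma)$ the vector $\Phi(a_{-\lambda}b_{-\mu}f)$ lies in $(V_{\lambda,\mu})^\Gamma_0$ and is mapped to $f$. The kernel of $c_{\lambda,\mu}$ on $(V_{\lambda,\mu})^\Gamma_0$ is $(V^{<}_{\lambda,\mu})^\Gamma_0$ by definition.\qed

\medskip
\noindent{\it Proof of Theorem \ref{character}:}
By Theorem \ref{iso}, the character equals
\[
\sum_{\lambda,\mu}\dim M_{2(p(\mu)-p(\lambda))}(\Gamma)\,q^{|\lambda|+|\mu|}.
\]
There are no nonzero modular forms of negative weight, so only the pairs with $p(\lambda)=n$ and $p(\mu)=m+n$ for some $m,n\geq0$ contribute. Transposition matches the partitions having $d$ parts with those having largest part $d$, whence
\[
\sum_{p(\lambda)=d}q^{|\lambda|}=q^d\prod_{i=1}^d\frac1{1-q^i}.
\]
Applying this with $d=n$ and with $d=m+n$ gives the stated formula.\qed

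\end{document}
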